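\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Toom's rule with biased noise has only two phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under small noise, Toom's north-east-self voting rule has at least two phases. We show that it has exactly two when the noise is sufficiently biased, and that every translation-invariant initial distribution approaches their mixtures. The result holds on an open set of probabilistic rules, monotone or not. If the noise is one-sided, there are at most two phases at every noise level. If it is one-sided and small, we find all stationary measures, including those that are not translation-invariant. Unbiased noise is not covered.
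\end{abstract}

\maketitle

\section{Introduction}

\subsection{Probabilistic cellular automata}

Our cells are the points of $\Z^2$, each in state 0 or 1. We identify a configuration with its set of cells in state 1. A \emph{rule} is a function $\pi\colon\{0,1\}^3\to[0,1]$. In one step all cells choose new states independently. Cell $v$ chooses 1 with the probability that $\pi$ assigns to the states of $v+(1,0)$, $v+(0,1)$ and $v$. A probability measure on configurations is \emph{stationary} if this step preserves it. The translation-invariant stationary measures form a convex set, whose extreme points we call the \emph{phases} of the rule.

To find two phases it is enough to follow two initial configurations. To exclude a third one must follow all of them, and the known proofs use special features of the model. Stavskaya's one-dimensional model, a form of oriented percolation, was treated by Vasilyev, by Vasershtein and Leontovich, and by Toom; see the survey \cite{G23}. Liggett \cite[Section III.3]{L} treated monotone nearest-neighbor systems on the line, using a count of alternations that can only decrease. For the planar Ising model there is the theorem of Aizenman \cite{A} and Higuchi \cite{H}, which rests on the Gibbs property.

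\subsection{Toom's rule}

Toom's rule $R$ takes the majority of the three states. In its noisy version $R_{p,q}$, an outcome 0 of the vote is changed to 1 with probability $p$, and an outcome 1 is changed to 0 with probability $q$. Toom \cite{T} proved that for small $p,q$ there is a phase $\mu^-$ with mostly 0's and a phase $\mu^+$ with mostly 1's. Other proofs are in \cite{BG,SST}. De Maere and Ponselet \cite{MP} proved exponential convergence to these phases from initial measures in which one of the states is already rare.

These results say nothing about configurations far from both phases. We know of no earlier upper bound on the number of phases, for any noise at which there is more than one. Without noise there are infinitely many, since every pattern of horizontal stripes is a fixed point. So an argument that only bounds the frequency of faults from above cannot succeed. It has to make use of the noise.

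\subsection{Global simplification}

G\'acs \cite{G90} studied how a rule can drive an arbitrary configuration to consensus. He combined $R$ with a regular inflation of the set of 1's. Without faults, the resulting rule makes every configuration on a torus constant in linear time. His proof uses two facts: connected sets are never split, and they become fat before they vanish. Faults spoil the first fact. As a step towards handling them, he showed that his rule increases the thickness of sets, so that an old connection is hard to cut.

We develop these ideas into a count of the phases. No inflation has to be added, because biased noise supplies it. For $R_{p,q}$ our results are the following.
\begin{itemize}
\item If $p>0$ is small and $q\le p^{130}$, there are exactly two phases. Every translation-invariant initial measure approaches the set of their mixtures.
\item If $q=0$, then for every $0<p<1$ the only phases are $\mu^-$ and the configuration of all 1's.
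\item If $q=0$ and $p>0$ is small, every stationary measure is a mixture of measures from an explicit two-parameter family.
\end{itemize}
We expect the first statement to hold for all small positive $p$ and $q$, in particular for $p=q$. We have not been able to prove this.

\section{Some geometrical definitions}

\subsection{Space-time}

We represent the cell $(x,y)$ at time $t$ by the point $z=(-x,-y,x+y+t)$ of $\Z^3$. Its time is $t(z)=z_1+z_2+z_3$. The points of time $t$ form the \emph{layer} $\Lambda_t$, and we write $S_t=S\cap\Lambda_t$. By a translation we mean one that preserves the layers.

Let $e_1,e_2,e_3$ be the unit vectors. In computing $z$ the rule consults $z-e_1$, $z-e_2$ and $z-e_3$. These are the \emph{parents} of $z$, and $z$ is their \emph{child}. A \emph{causal path} goes from parent to child at every step, or from child to parent at every step. We order points coordinatewise, and write $u\vee v$ for the coordinatewise maximum. Distances are measured in the maximum norm, with closed balls $B(c,r)$. If $u\le z$, then $\|z-u\|\le t(z)-t(u)$.

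Two points of a layer are \emph{neighbors} if they differ by $e_i-e_j$ with $i\ne j$. This makes the layer a triangular lattice whose graph distance is the norm. The connected components of a subset of a layer are its \emph{clusters}. The parents of a point are neighbors of each other, and so are its children. Two neighbors $u,v$ have one common child, namely $u\vee v$.

For $S\subset\Lambda_t$, the set $R(S)$ consists of the points with at least two parents in $S$. Let $O(S)$ consist of those with at least one. Note that $R$ commutes with taking complements in the layers.

\subsection{Apexes}

The \emph{apex} $a(C)$ of a finite nonempty set $C\subset\Lambda_t$ is its coordinatewise maximum. An \emph{$i$-pole} of $C$ is a point of $C$ with the same $i$th coordinate as the apex. The \emph{span} of $C$ is $t(a(C))-t$. It is at least the diameter of $C$, and it is zero for a single point.

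Adding a neighbor of one of its points raises the span of a set by at most one. So a finite connected set $C$ has span less than $|C|$. Also, if a connected set is infinite or has span at least $s$, then each of its points lies in a connected subset of span exactly $s$.

The statements on connectedness in the next lemma are essentially in \cite{G90}. The conservation of the apex is Schensted's reduction for the board game Y; see \cite{R}.

\begin{lemma}\label{l:geo}
Let $C$ be a connected subset of a layer.
\begin{enumerate}
\item[(a)] Every set between $R(C)$ and $O(C)$ is connected or empty. If $C$ is infinite, so is $R(C)$.
\item[(b)] If $1<|C|<\infty$, then $a(R(C))=a(C)$, and every $i$-pole of $C$ has a child that is an $i$-pole of $R(C)$.
\item[(c)] If $E\subset R(S)$ is finite and connected, there is a finite connected $D\subset S$ with $E\subset R(D)$ and $a(D)=a(E)$. Every $i$-pole of $E$ has a parent that is an $i$-pole of $D$.
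\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is a single point, its children are mutual neighbors. Otherwise $R(C)$ consists of the points $u\vee v$ for neighbors $u,v\in C$, and every point of $C$ has a child in $R(C)$. Children of the same point are equal or neighbors. This gives (a) and (b).

For (c), choose two parents in $S$ for each $z\in E$, and let $D$ be the set of chosen points. The maximum of the two parents is $z$, so only connectedness needs checking. Let $z$ and $z'=z+e_1-e_2$ be in $E$. Their common parent is $z-e_2=z'-e_1$. If it was chosen for one of them, it is equal or adjacent to the points chosen for the other. If not, then $z-e_3$ and $z'-e_3$ were both chosen, and they are neighbors.
\end{proof}

Thus a point $z\in\Lambda_{t+n}$ belongs to $R^n(S)$ if and only if $S\subset\Lambda_t$ has a connected subset with apex $z$. In particular, \emph{a set and its complement cannot contain connected sets with the same apex}.

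\section{The main result}

\subsection{Trajectories}

Let $U_z$, $z\in\Z^3$, be independent and uniform on $[0,1]$. A \emph{trajectory} of the rule $\pi$ is a random set $X\subset\Z^3$, defined jointly with $U$, that has two properties. First, $z\in X$ if and only if $U_z$ is less than the value of $\pi$ at the states of the parents of $z$. Second, for every $t$, the $U_z$ with $t(z)>t$ are independent of the restriction of $(U,X)$ to times $\le t$. A trajectory extends over all times, negative ones included. We call it translation-invariant if the law of $(U,X)$ is.

Start the rule at time $s$ from all 0's, and let $s\to-\infty$. We denote the pointwise limit by $X^-$, when it exists. Starting from all 1's gives $X^+$. These are functions of $U$, and we denote the laws of their layers by $\mu^-$ and $\mu^+$. For a monotone rule both limits exist, and every trajectory lies between them.

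\begin{theorem}[Main theorem]\label{t:main}
There is an $\eps>0$ with the following property. Suppose that, for some $p>0$,
\begin{align*}
\pi&\le\eps&&\text{if at most one argument is $1$,}\\
\pi&\ge p&&\text{if exactly one argument is $1$,}\\
\pi&\ge1-p^{130}&&\text{if at least two arguments are $1$.}
\end{align*}
Then $X^-$ and $X^+$ exist and $\mu^-\ne\mu^+$. Every translation-invariant trajectory is almost surely equal to $X^-$ or to $X^+$.
\end{theorem}

These conditions define a set with nonempty interior in the cube $[0,1]^8$ of all rules, and Toom's rule is in the closure of this interior. We have not tried to optimize the exponent. For one-sided noise no smallness is needed.

\begin{theorem}\label{t:one}
Let $\pi$ be monotone. Suppose that $\pi=1$ if at least two arguments are $1$, and $0<\pi<1$ if exactly one is. Then every translation-invariant trajectory is almost surely equal to $X^-$ or to $X^+=\Z^3$.
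\end{theorem}

\begin{corollary}\label{c:mix}
Assume the hypotheses of either theorem. Run the rule from translation-invariant measures $\nu_j$ for times $t_j\to\infty$. Then every weak limit point of the resulting measures has the form $\lambda\mu^++(1-\lambda)\mu^-$. In particular, every translation-invariant stationary measure has this form.

The same holds if the $j$th run starts from an arbitrary configuration on a torus of side $n_j\to\infty$ and is viewed from a uniformly random cell.
\end{corollary}

\begin{proof}
Start the $j$th run at time $-t_j$, and take a weak limit of the laws of $(U,X)$. Since $U_z$ almost surely differs from all values of $\pi$, the limit is a translation-invariant trajectory. The event $X=X^+$ is translation-invariant, and $U$ is ergodic under translations. So conditioning on this event, or on its complement, does not change the law of $U$.
\end{proof}

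Translation invariance cannot be dropped from Theorem~\ref{t:one}, but for small noise we can list the exceptions. For $a,b\in\Z\cup\{\pm\infty\}$, let $\mu_{a,b}$ be obtained from $\mu^-$ by setting to 1 all cells $(x,y)$ with $x\le a$ or $y\le b$.

\begin{theorem}\label{t:all}
For $0<p\le\eps$, the stationary measures of $R_{p,0}$ are exactly the mixtures of the measures $\mu_{a,b}$.
\end{theorem}

\subsection{Densities}

Consider a translation-invariant random family of disjoint finite subsets of a layer. Its \emph{density} is the expectation of $1/|C|$, where $C$ is the member containing a fixed point, and the value is 0 if there is no such member. Members with more than $K$ points contribute at most $1/K$.

We use the mass transport principle in the following form. Suppose that each member of one family is assigned at least $j$ members of a second family, in a translation-invariant way and without repetitions. Then the second density is at least $j$ times the first.

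\begin{lemma}\label{l:fill}
Let $Z$ be a translation-invariant random subset of a layer $\Lambda$, and fix $o\in\Lambda$. Consider the event that, for some $c>0$ and arbitrarily large $s$, there is a $z\in B(o,s)\cap\Lambda$ with $B(z,cs)\cap\Lambda\subset Z$. On this event $Z=\Lambda$ almost surely.
\end{lemma}

\begin{proof}
By the ergodic theorem, the proportion of points $z\in B(o,2s)\cap\Lambda$ with $B(z,K)\cap\Lambda\subset Z$ converges, as $s\to\infty$, to a conditional probability $f_K$ given the invariant events. On our event, $f_K$ is bounded below by a positive number independent of $K$. But $f_K$ decreases to the indicator of the invariant event $Z=\Lambda$.
\end{proof}

\subsection{Outline of the proof}

Call a 1 inherited if it comes from the infinite past, not from the noise. With one-sided noise, clusters containing inherited points can merge or die, but cannot split or be born. Their density is thus monotone in time, as in Liggett's argument, and this forces them all to be infinite. The noise widens an infinite cluster at linear speed, until it fills the plane. This is the proof of Theorem~\ref{t:one}, given in Section~\ref{s:one}.

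With two-sided noise clusters do split. In Section~\ref{s:isl} we group the faults into isolated islands. In Section~\ref{s:mend} we alter the trajectory near each island so that it splits nothing. A connection that is old when it reaches an island is too wide to be cut. A young one is deleted in advance. The counting argument is applied to the altered trajectory in Section~\ref{s:count}. Section~\ref{s:all} proves Theorem~\ref{t:all}.

\section{The effect of noise on clusters}\label{s:one}

\subsection{Growth}

Under the hypotheses of Theorem~\ref{t:main} or~\ref{t:one} there are numbers $0<p\le\bar p<1$ and $q\ge0$ as follows. We have $\pi\le\bar p$ if at most one argument is 1, $\pi\ge p$ if at least one is, and $\pi\ge1-q$ if at least two are. In the first theorem we take $\bar p=\eps$ and $q=p^{130}$, and in the second $q=0$.

Call $z$ an \emph{up-point} if $U_z<\bar p$, and a \emph{down-point} if $U_z\ge1-q$. A point of $X$ is an up-point or has two parents in $X$. A point outside $X$ is a down-point or has two parents outside $X$.

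The \emph{offspring} of $C\subset X_t$ are the sets $C^0=C$ and $C^{j+1}=O(C^j)\cap X$. Suppose $C$ is connected and none of the sets $O(C^j)$ involved contains a down-point. Then, by Lemma~\ref{l:geo}(a), $C^j$ contains $R^j(C)$ and is connected or empty.

Let $C\subset X_t$ be connected with span $s$. Let $z\ge a(C)$ and $d=t(z)-t(a(C))$. The \emph{exploration} from $C$ towards $z$ consists of $s$ trials. Put $C_0=C$. If $a(C_{j-1})\ne z$, choose a coordinate $i$ in which this apex is below $z$, and an $i$-pole $u$ of $C_{j-1}$. The $j$th trial \emph{succeeds} if $U_{u+e_i}<p$. We then put $C_j=R(C_{j-1})\cup\{u+e_i\}$, and otherwise $C_j=R(C_{j-1})$. Once the apex equals $z$, we put $C_j=R(C_{j-1})$ and make the remaining trials at arbitrary points $\le z$ of the layers $t+j$. All choices are made by a fixed translation-invariant convention.

\begin{lemma}\label{l:grow}
Given the past up to time $t$, the number of successes has distribution $\Bin(s,p)$. If there are at least $d$ successes, and no down-point $u\le z$ has $t(u)>t$, then $z$ belongs to the offspring of $C$.
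\end{lemma}

\begin{proof}
Each trial reads a variable of a new layer, at a point determined by the earlier layers. The set $C_{j-1}$ has span at least $s-j+1\ge1$. By Lemma~\ref{l:geo}, therefore, $C_j$ is connected, and its apex moves one step towards $z$ at each success and stays put otherwise. After $d$ successes the apex is $z$, so $z\in R^{n}(C_s)$ for the appropriate $n$. All these sets lie below $z$. In the absence of down-points they belong to the offspring of $C$.
\end{proof}

\subsection{One-sided noise}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Call a point \emph{inherited} if it lies in $X\setminus X^-$. Call a cluster of $X_t$ inherited if it contains such a point. Every inherited point has an inherited parent.

If an inherited point of a cluster $C$ has an inherited child, the cluster of that child is called the \emph{successor} of $C$. It contains the connected set $C^1$. So the successor is unique, and it is infinite if $C$ is. Every inherited cluster is the successor of at least one inherited cluster.

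Let $C$ be an inherited cluster with at most $K$ points. Suppose that the next $K$ layers have no up-point within distance $K+1$ of $C$. Given the past, this has probability at least some $\gamma=\gamma(K)>0$. Then $C^1=R(C)$. This set is empty or a whole cluster. Indeed, if $v\in X$ is a neighbor of $w\in R(C)$, then Lemma~\ref{l:geo}(c) applied to $\{v,w\}$ shows that $v\in R(C)$. Repeating this, and using $R^K(C)=\emptyset$, we see that $C$ has no $K$-fold successor.

Let $\delta_t$ be the density of finite inherited clusters at time $t$. We have shown that
\[
\delta_{t+K}\le\delta_t-\gamma(\delta_t-1/K).
\]
Taking the supremum over $t\in\Z$ gives $\sup_t\delta_t\le1/K$. Since $K$ is arbitrary, almost surely all inherited clusters are infinite.

Fix a point $o$, of time $t$. For large $s$ put $k=\lfloor ps/4\rfloor$. If an infinite cluster of $X_{t-s}$ meets $B(o,2s)$, choose in it a connected set of span $s-k$ that meets this ball. Its apex $a$ has time $t-k$. By Lemma~\ref{l:grow}, the triangle $\{z\in\Lambda_t:z\ge a\}$ lies in $X$, except with probability at most
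\[
(k+1)^2\,\Prob\bigl(\Bin(s-k,p)<k\bigr).
\]
This is summable in $s$, so almost surely there are only finitely many exceptions.

If there is any inherited point, its inherited ancestors provide such an infinite cluster for all large $s$. Lemma~\ref{l:fill} then gives $X_t=\Lambda_t$, for every $t$. If there is none, then $X=X^-$.
\end{proof}

\section{Islands of faults}\label{s:isl}

In Sections \ref{s:isl} to \ref{s:count} we assume the hypotheses of Theorem~\ref{t:main}, and $X$ is a translation-invariant trajectory. At least one exists, by the compactness argument of Corollary~\ref{c:mix}.

\subsection{Blocks}

Let $T=\lceil p^{-2}\rceil$. The layers whose time is divisible by $T$ are called \emph{block layers}. With $\one=(1,1,1)$, put
\[
F(S)=R^{T-3}(S)+\one .
\]
This slightly slowed Toom rule maps subsets of a block layer to subsets of the next. Lemma~\ref{l:geo} gives the following properties.
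\begin{enumerate}
\item[(F1)] $F$ is monotone and commutes with complements. Whether $z\in F(S)$ depends only on the points of $S$ below $z$.
\item[(F2)] If $C$ is connected, then $F(C)$ is connected or empty, and it is infinite if $C$ is. If $C$ is finite and has span at least $T-3$, then $a(F(C))=a(C)+\one$, and each $i$-pole of $C$ is within $T-2$ of an $i$-pole of $F(C)$.
\item[(F3)] If $E\subset F(S)$ is finite and connected, there is a connected $C\subset S$ with $a(C)=a(E)-\one$. Each $i$-pole of $E$ is within $T-2$ of an $i$-pole of $C$.
\end{enumerate}

A \emph{history} is a subset $Z$ of the block layers. In particular, $X$ restricts to a history. Write $S^*$ for the set $S$ together with all neighbors of its points. A point of a block layer $\Lambda_t$ is a \emph{break} of $Z$ if it lies in $F(Z_{t-T})\setminus Z_t$. It is a \emph{stall} of $Z$ if it lies in $F(Z_{t-T})^*\setminus Z_t$. Every break is a stall.

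If $z\in F(X_{t-T})^*$, then $z\ge a$ for some $a\in R^{T-3}(X_{t-T})$. So there is an exploration towards $z$ with $s=T-3$ and $d=3$. Fix one, and say that it \emph{fails} if it has fewer than three successes. Call a point $z$ of a block layer \emph{bad} if $B(z,T)$ contains a down-point, or if its exploration exists and fails. By Lemma~\ref{l:grow}, every stall of $X$ is bad. Every down-point is within $T$ of a bad point.

\subsection{Sparseness}

The decomposition into islands follows G\'acs \cite{G86} and Durand, Romashchenko and Shen \cite{DRS}. The only change is that the bad points enter at a later stage than the up-points.

Let $r_0$ be a large absolute constant, and put
\[
r_{k+1}=r_k^{3/2},\qquad \rho_k=r_k^{5/4}.
\]
We choose $\eps\le r_0^{-10}$, and so small that for $p\le\eps$
\begin{equation}\label{e:eta}
\eta:=(2T+1)^3p^{130}+\Prob\bigl(\Bin(T-3,p)<3\bigr)\le\tfrac12(2000T)^{-60}.
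\end{equation}
This is possible because $\eta=O(p^{124})$ and $T^{60}=O(p^{-120})$. Let $k_0$ be the least $k$ with $r_k^{1/4}\ge2000T$. Then $k_0\ge1$ and $r_{k_0}\le(2000T)^6$. For $k\ge k_0$ we have $\rho_k\ge2000Tr_k$.

Let $E_0$ be the set of up-points. Call $c\in E_k$ a \emph{center} if no point of $E_k$ has distance from $c$ in the interval $(r_k,r_{k+1}/4]$. The set $E_k\cap B(c,r_k)$ is then an \emph{island of rank $k$}. Two centers are either within $r_k$ of each other, and define the same island, or more than $r_{k+1}/4$ apart. We keep the lexicographically first center of each island.

We obtain $E_{k+1}$ by removing the islands of rank $k$ from $E_k$ and, if $k+1=k_0$, adding all bad points.

\begin{lemma}\label{l:sparse}
For all $z$ and $k$ we have $\Prob(z\in E_k)\le r_k^{-10}$.
\end{lemma}

\begin{proof}
A \emph{test} is one of three events: a given point is an up-point; a given point is a down-point; the exploration towards a given point $z$ exists and fails. Its \emph{region} is the given point in the first two cases, and $B(z,T)$ in the third. Its \emph{weight} is $\eps$, $q$ or $\Prob(\Bin(T-3,p)<3)$, respectively.

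Reveal $U$ layer by layer. Each test reads variables of its own region, at points determined by the earlier layers. So tests with disjoint regions read independent uniform variables, and the probability that all of them occur is at most the product of their weights.

If $z\in E_k$, then a family of tests occurs whose regions are disjoint and lie in $B(z,r_k/3)$. We call it a \emph{witness}, and define it recursively. For $k=0$ it is the test that $z$ is an up-point. A point $z\in E_k\cap E_{k+1}$ that is not newly added as a bad point is not a center. So there is a $w\in E_k$ with $r_k<\|z-w\|\le r_{k+1}/4$, and we take the union of the witnesses for $z$ and $w$. For a newly added bad point we take a single test that makes it bad.

Let $\omega_k$ be the sum, over all possible witnesses for $z\in E_k$, of the products of the weights. Then $\omega_0=\eps$ and $\omega_{k+1}\le r_{k+1}^3\omega_k^2$, with an extra term $\eta$ when $k+1=k_0$. If $\omega_k\le r_k^{-10}$, then
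\[
r_{k+1}^3\omega_k^2\le r_k^{-31/2}\le\tfrac12r_{k+1}^{-10}.
\]
By \eqref{e:eta} we also have $\eta\le\frac12r_{k_0}^{-10}$. The lemma follows by induction.
\end{proof}

So almost surely every up-point lies in an island, and every bad point lies in an island of rank at least $k_0$.

The \emph{halo} of an island of rank $k$ with center $c$ is $B(c,30\rho_k)$. Different halos of rank $k$ are more than $r_{k+1}/5$ apart. A \emph{chain} with step $h$ is a sequence of points whose times increase by $h$ at every step, or decrease by $h$ at every step, with consecutive points at distance at most $h$. Causal paths are chains with step 1. Let $G_k(z)$ be the event that $B(z,r_{k+1})$ meets no halo of rank $\ge k$.

\begin{lemma}\label{l:chain}
\begin{enumerate}
\item[(a)] Among $n$ points forming a chain with step $1$, at most $n/100+r_k$ lie in halos of rank $<k$. For step $T$ the same holds for the halos with rank in $[k_0,k)$.
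\item[(b)] $\Prob(G_k(z))\ge1-r_k^{-5}$. Hence almost surely, for every $z$, the event $G_k(z)$ holds for all large $k$.
\item[(c)] Almost surely no infinite causal path lies in the union of the halos.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be the step. For the ranks $j$ in question $h\le\rho_j$, so a halo of rank $j$ contains at most $200\rho_j/h$ points of the chain. The chain meets at most $1+5nh/r_{j+1}$ such halos. The total is at most $\sum_{j<k}(200\rho_j+1000nr_j^{-1/4})$, which is small enough if $r_0$ is large.

(b) By Lemma~\ref{l:sparse}, the probability of failure is at most $\sum_{j\ge k}(3r_{j+1})^3r_j^{-10}\le r_k^{-5}$.

(c) Let the path start at $z$, and let $G_k(z)$ hold. Apply (a) to the first $\lceil2r_k\rceil$ points of the path.
\end{proof}

\subsection{Erosion}

Call a subset of $\Z^3$ \emph{closed} if it contains every point that has two parents in it. Let $\cl S$ be the least closed set containing $S$. Let $Y$ be the closure of the union of the balls $B(c,2\rho_k)$, taken over all islands, where $c$ is the center and $k$ the rank. This set contains all up-points and all down-points. The next lemma is a form of Toom's stability theorem.

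\begin{lemma}\label{l:erode}
\begin{enumerate}
\item[(a)] All points of $Y$, and their children, lie in halos.
\item[(b)] Let $Y'\subset Y$ be closed and $r\ge r_k$. If $B(c,12r)$ meets no halo of rank $\ge k$, then $\cl{Y'\cup B(c,r)}\setminus Y'\subset B(c,11r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the conclusion of (b) for any closed set $Y'$ and $r\ge r_k$, under the following assumption:
\begin{quote}
$(*)$ Every point of $B(c,12r)$ with a parent in $Y'$ lies in a halo of rank $<k$.
\end{quote}
Put $D=\cl{Y'\cup B(c,r)}\setminus Y'$. This set has no points before time $t(c)-3r$. A point of $D$ outside $B(c,r)$ has two parents in $D\cup Y'$, not both in $Y'$. So it has a parent in $D$. If it has no parent in $Y'$, then for any given $i$ it has a parent in $D$ with the same $i$th coordinate.

Thus from $z\in D$ there is, for each $i$, a causal path in $D$ back to $B(c,r)$ on which the $i$th coordinate drops only at points with a parent in $Y'$. It has at most $n=t(z)-t(c)+3r$ steps. If $n\le11r$, it stays in $B(c,12r)$, and Lemma~\ref{l:chain}(a) gives
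\[
z_i\le c_i+r+n/100+r_k .
\]
Summing over $i$ gives $n-3r\le6r+3n/100$, so $n<10r$. Hence $D$ misses the layers with $10r\le n\le11r$. It then misses all later layers too, since a path back to $B(c,r)$ would cross these. This proves $D\subset B(c,11r)$.

Let $Y^k$ be the closure of the balls $B(c,2\rho_j)$ of rank $j\le k$, with $Y^{-1}=\emptyset$. We show by induction that $Y^k$ lies in the union of the corresponding balls $B(c,22\rho_j)$. For each island of rank $k$, assumption $(*)$ holds with $Y'=Y^{k-1}$ and $r=2\rho_k$. The resulting sets $D$ are far apart, so their union with $Y^{k-1}$ is closed and equals $Y^k$. This completes the induction. Since $Y=\bigcup_kY^k$, we get (a). Finally, (a) implies $(*)$ in the situation of (b).
\end{proof}

\section{Mending the breaks}\label{s:mend}

\subsection{Widening}

Where there are no stalls, a history gains one row of neighbors on the rule $F$ in each block. We show that the gain remains linear if the stalls are sparse. One half of the proof pushes the 1's forward in time, and the other half pulls the 0's back.

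\begin{lemma}\label{l:widen}
Let $Z$ be a history, $m\ge600r_k$ an integer, and $z\in F^m(Z_{t-mT})$, where $t$ is divisible by $T$. Suppose that in $B(z,2mT)$, up to time $t$, the history $Z$ has no breaks, and all its stalls lie in halos with rank in $[k_0,k)$. Then
\[
B(z,m/20)\cap\Lambda_t\subset Z .
\]
\end{lemma}

\begin{proof}
Suppose that $z'\in\Lambda_t\setminus Z$ and $\|z'-z\|\le m/20$. Put $w=z\vee z'$. Define the \emph{target} of a finite set $C\subset\Lambda_{t-jT}$ as $a(C)+j\one$. We will find, on one layer, a connected subset of $Z$ and a connected subset of its complement that both have target $w$. These have the same apex, which is impossible. All sets in the construction have target $\le w$, so they lie in $B(z,2mT)$.

\emph{Forward.} By (F3), $Z_{t-mT}$ has a connected subset $C$ with target $z$. In each block, replace $C$ by $F(C)$. The new set lies in $Z$, as there are no breaks. It has the same target by (F2): before time $t$, a set with target $\ge z$ has span at least $T-3$.

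Fix $i$ and some $j\ne i$. As long as the $i$th coordinate of the target is less than $w_i$, take an $i$-pole $u$ of the new set, and add $u+e_i-e_j$ to the set unless this point is a stall. An added point is in $Z$, and it raises the target by $e_i$. Devote $\lfloor m/6\rfloor$ blocks to this. By (F2) the poles can be chosen so that the points tried form a chain with step $T$. By Lemma~\ref{l:chain}(a), at most $m/100+r_k\le m/50$ of them are stalls. Since $\lfloor m/6\rfloor-m/50\ge m/20$, the coordinate reaches $w_i$. Doing this for $i=1,2,3$ in turn gives target $w$ within $m/2$ blocks.

\emph{Backward.} Start with $E=\{z'\}$. Let $E\subset\Lambda_s\setminus Z$ be connected. As there are no breaks, (F1) gives $E\subset F(\Lambda_{s-T}\setminus Z)$. If an $i$-pole $u$ of $E$ is not a stall, then all its neighbors lie in this set as well. So if the $i$th coordinate of the target is less than $w_i$, we can add $u+e_i-e_j$ to $E$ and raise the target by $e_i$. We then use (F3) to pass to a connected subset of $\Lambda_{s-T}\setminus Z$ with the same target. The poles can again be chosen to form a chain with step $T$. The same count gives target $w$ within $m/2$ blocks.

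Continue the forward construction, without further additions, until it reaches the layer where the backward one stopped.
\end{proof}

\subsection{The mended history}

\begin{lemma}\label{l:mend}
Almost surely there is a history $V$ without breaks that agrees with $X$ on the block layers outside the balls $B(c,\rho_k)$ of the islands of rank $k\ge k_0$. Its stalls lie in halos of rank $\ge k_0$. It is obtained from $(U,X)$ by a translation-invariant construction.
\end{lemma}

\begin{proof}
We treat the ranks $k=k_0,k_0+1,\dots$ in turn, starting from the history $X$. At stage $k$ we have a history $Z$ whose breaks lie in $E_k$, and which differs from $X$ only in the balls of ranks in $[k_0,k)$. A stall of $Z$ is a stall of $X$ or is within $T+1$ of a changed point. So it lies in $E_k$ or in a halo with rank in $[k_0,k)$.

Let $I$ be an island of rank $k$ with center $c$. We will change $Z$ inside $B(c,\rho_k)$ so that every break of the new history $Z'$ is a break of $Z$ outside $I$. Note that this ball contains no points of $E_k$ other than those of $I$.

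Put $r=r_k$ and $m=\lceil600r\rceil$. Let $t_0$ be the last multiple of $T$ before $t(c)-3r$. Then $t(c)\le t_0+4r$, and the points of $I$ have times in $(t_0,t_0+7r]$. Let $W$ be the history that equals $Z$ at time $t_0-mT$ and then evolves by $F$.

\emph{Case 1: $W\cap I=\emptyset$.} Let $P$ consist of the points of block layers, from time $t_0-mT$ on, that lie below some point of $I$. Obtain $Z'$ by deleting $P\setminus W$ from $Z$. Nothing is deleted at time $t_0-mT$.

Let $v$ be a break of $Z'$, of time $s$. Then $v\in F(Z_{s-T})$. If $v\in P$ and $s>t_0-mT$, then $v\in W$, because $v$ depends only on points of $P$. So $v$ was not deleted and is not in $I$. In the remaining cases this is also true. Hence $v$ is a break of $Z$ outside $I$.

\emph{Case 2: $W\cap I\ne\emptyset$.} Then $W_{t_0}$ has a point $z$ below a point of $I$, so that $\|z-c\|\le8r$. We have $B(z,2mT)\subset B(c,\rho_k)$, and up to time $t_0$ this ball contains no point of $E_k$. Lemma~\ref{l:widen} therefore applies, and gives
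\[
B(c,20r)\cap\Lambda_{t_0}\subset Z .
\]
Let $P$ consist of the points $u$ of block layers after $t_0$ such that all points of $\Lambda_{t_0}$ below $u$ lie in $B(c,20r)$. Then $P\subset B(c,60r)$, and $P$ contains all points of $I$ on block layers. Put $Z'=Z\cup P$.

Let $u\in P\setminus Z$ have time $t_0+jT$, and fix $i$. If $u$ is not a break, then by (F1) and (F3) the previous block layer has a point $u'\le u$ outside $Z$ with $u'_i=u_i-1$. This point cannot have time $t_0$, so it lies in $P\setminus Z$. Repeating the step, we must arrive at a break, which belongs to $I$. Hence $u_i\le c_i+r+j$. Summing over $i$ gives $j(T-3)\le7r$, so $jT\le8r$. As $u$ lies above a point of $I$, we get $u\in B(c,9r)$.

It follows that all points above $u$ on the next block layer belong to $P$. A break of $Z'$ is not in $P$, so it depends on no added point. Hence it is a break of $Z$ outside $I$.

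The balls of different islands of rank $k$ are far apart, so we can treat all these islands at once. The remaining breaks lie in $E_{k+1}$. By Lemma~\ref{l:chain}(b), each point is changed only finitely often. Let $V$ be the limit. A break of $V$ would belong to $E_k$ for all large $k$, which Lemma~\ref{l:sparse} excludes. The statement on stalls follows as in the first paragraph.
\end{proof}

\section{Counting the clusters}\label{s:count}

In this section a point is called \emph{inherited} if it lies in $X\setminus Y$. Such a point is not an up-point, so it has two parents in $X$. At least one of them is inherited, since $Y$ is closed. An inherited point is far from the balls $B(c,\rho_k)$ with $k\ge k_0$. In particular, within distance $100T$ of it there are no down-points and no stalls of $X$, and $V$ agrees with $X$ on the block layers.

A cluster of $V_t$ is called inherited if it contains an inherited point. A cluster $C'$ of $V_{t+T}$ is a \emph{successor} of a cluster $C$ of $V_t$ if a causal path of inherited points leads from $C$ to $C'$. Every inherited cluster is a successor of some inherited cluster.

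\begin{lemma}\label{l:succ}
A cluster has at most one successor. The successor of an infinite cluster is infinite.
\end{lemma}

\begin{proof}
Suppose first that $C\subset B(u,10T)$ for some inherited $u\in C$. Then the offspring $C^T$ is a connected subset of $V$, or empty. It contains the ends of all inherited causal paths from $C$, so the successor is unique.

Otherwise, let an inherited causal path lead from $u\in C$ to $v\in C'$. Take a path $\Gamma$ in $C$ that starts at $u$ and stops on reaching distance $10T$ from $u$. Its offspring $\Gamma^T$ is a connected subset of $V$, and contains both $v$ and the nonempty set $R^T(\Gamma)$.

Choose $b\in R^T(\Gamma)$ and $a\in R^{T-3}(\Gamma)$ with $a\le b$. The point $a+\one\in F(\Gamma)$ is within distance 2 of $b$. Since there are no stalls of $X$ here, this point and all its neighbors lie in $X$, and hence in $V$. So $a+\one\in C'$.

As $V$ has no breaks, $F(C)$ is a connected subset of $V$. We have shown that it meets $C'$. Therefore $C'\supset F(C)$, and both claims follow.
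\end{proof}

\begin{lemma}\label{l:inf}
Almost surely all inherited clusters are infinite.
\end{lemma}

\begin{proof}
Let $\delta_t$ be the density of the finite inherited clusters of $V_t$. Fix $k$, and an integer $m$ with $mT>33r_k$. A finite inherited cluster $C'$ at time $t+mT$ is the $m$-fold successor of one or more inherited clusters at time $t$, which we call its ancestors. By Lemma~\ref{l:succ} they are finite, and different clusters $C'$ have no common ancestor.

Suppose that $C'$ has only one ancestor $C$, and let $v\in C'$ be inherited. All inherited causal paths from $v$ back to time $t$ end in $C$. A point on such a path, later than time $t$, has two parents that lie in $Y$ or on such a path. By induction on time, $v\in\cl{Y\cup C}\setminus Y$.

If $|C|\le r_k$ and $G_k(c)$ holds for some $c\in C$, this contradicts Lemma~\ref{l:erode}(b), since $B(c,11r_k)$ ends before time $t+mT$. So either $|C|>r_k$, or $G_k$ fails at all points of $C$. By mass transport and Lemma~\ref{l:chain}(b),
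\[
\delta_{t+mT}\le\tfrac12\delta_t+r_k^{-1}+r_k^{-5}.
\]
Take the supremum over all block times $t$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If two runs of the rule with the same $U$ differ at a point, they differ at one of its parents. By Lemmas \ref{l:chain}(c) and~\ref{l:erode}(a), there is no infinite causal path in $Y$. By K\H onig's lemma, the causal paths in $Y$ from a given point then have bounded length.

A run started from all 0's stays inside $Y$, and the 0's of a run started from all 1's stay inside $Y$. It follows that the limits $X^-$ and $X^+$ exist. It also follows that $X=X^-$ if $X\subset Y$, and that $X=X^+$ if $\Z^3\setminus X\subset Y$. A given point lies in a halo with probability less than $1/2$, by Lemma~\ref{l:sparse}. So $\mu^-\ne\mu^+$.

It remains to consider the case that there is an inherited point $z_0$. Fix a block time $t$. Let $k$ be so large that $G_k(z_0)$ holds, and put $m=\lceil600r_k\rceil$. Following inherited parents from $z_0$, we reach a point $u$ of time $t-mT$. By Lemma~\ref{l:inf} it lies in an infinite cluster of $V$. Take a connected subset of this cluster that contains $u$ and has span $m(T-3)$. Its image under $F^m$ is a point $z$ within $mT$ of $u$.

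For large $k$ we have $B(z,2mT)\subset B(z_0,5mT)\subset B(z_0,r_{k+1})$. So Lemma~\ref{l:widen} applies to $V$, and gives $B(z,m/20)\cap\Lambda_t\subset V$. Since this holds for arbitrarily large $m$, Lemma~\ref{l:fill} shows that $V_t=\Lambda_t$.

Thus the 0's of $X$ on block layers lie in the balls $B(c,\rho_k)$ with $k\ge k_0$. From any other 0, a causal path of 0's leads back, in at most $T$ steps, to a block layer or to a down-point. Hence every 0 lies in one of the balls $B(c,2\rho_k)\subset Y$, and $X=X^+$.
\end{proof}

\section{Dropping translation invariance}\label{s:all}

Here the rule is $R_{p,0}$ with $0<p\le\eps$, and $\bar p=p$. We build the islands from the up-points alone. Lemmas \ref{l:sparse} to~\ref{l:erode} remain valid, and they use no translation invariance of $X$. The set $X^-$ is closed and lies in $Y$. As in Section~\ref{s:one}, the \emph{inherited} points are those of $X\setminus X^-$. They are not up-points.

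Let $X$ be a trajectory such that $(U,X)$ is stationary in time. For a cell $v$, let $Q_v$ be the set of space-time points over the cells of the quadrant $v+\{0,1,2,\dots\}^2$. It contains the parents of its points, and $R$ maps its subsets into it. The next lemma adapts the counting of components in \cite{G90}.

\begin{lemma}\label{l:stream}
Almost surely, every inherited point over $v$ lies in an infinite cluster of $X_t\cap Q_v$, where $t$ is its time.
\end{lemma}

\begin{proof}
We take clusters, offspring and successors inside $Q_v$. Their properties from Section~\ref{s:one} remain true. Suppose the lemma is false. Then there are $K$ and $\beta>0$ such that, with probability $\beta$, the point over $v$ at a given time is inherited and its cluster has at most $K$ points.

For large $k$, put $\ell=r_k$ and $s=\lfloor r_{k+1}/100\rfloor$, so that $\ell$ has order $s^{2/3}$. Let $z^*$ be the point over $v$ at time $s$. For $|t|\le s$, let $N_t$ be the number of clusters at time $t$ that contain an inherited point $\le z^*$. This number is nonincreasing in $t$, and it is $O(s^2)$.

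As in the proof of Theorem~\ref{t:one}, a cluster with at most $K$ points has no $K$-fold successor with conditional probability at least $\gamma$. So $\Ex(N_t-N_{t+K})\ge\beta\gamma$ for $0\le t\le s-K$, and
\begin{equation}\label{e:low}
\Ex N_0\ge\beta\gamma\lfloor s/K\rfloor .
\end{equation}

We contradict this by showing $\Ex N_0=O(s^{0.9})$. The constants may depend on $p$. Put $b=\lceil s^{0.55}\rceil$ and $L=\lceil4b/p\rceil$. Consider the points $w\in X\cap Q_v\cap B(z^*,3s)$ that are more than $3L$ from the boundary of $Q_v$ and lie in a cluster of span at least $L$, or in an infinite one. For each of them choose a connected subset $D$ of its cluster with $w\in D$ and span $L$. The triangle of points $z\ge a(D)$ with time $t(w)+L+b$ lies in $Q_v$ and has at least $b^2/2$ points.

By Lemma~\ref{l:grow}, all these triangles belong to the offspring of their sets $D$, except with probability $O(s^5e^{-cb})$ for some $c>0$. We assume that they do, and that $G_k(z^*)$ holds. The excluded cases contribute $o(1)$ to $\Ex N_0$.

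Let $\tau=\lceil34\ell\rceil$. Take a cluster counted by $N_{t+\tau}$, and an inherited point $z\le z^*$ in it. Follow all inherited causal paths from $z$ back to time $t$. At most $N_t/2$ of the clusters have such paths ending in two different clusters.

In the remaining case all paths end in one cluster $C$, and $z\in\cl{X^-\cup C}\setminus X^-$. Let $u$ be the end of one of the paths. By Lemma~\ref{l:erode}(b), $C$ is not contained in $B(u,\ell)$. So $C$ contains a path from $u$ to distance $\lfloor\ell\rfloor$ inside this ball. There are two possibilities.
\begin{itemize}
\item The path stays within $3L$ of the boundary of $Q_v$. It has at least $\lfloor\ell\rfloor$ points, so there are $O(sL/\ell)=O(s^{0.9})$ such clusters.
\item The path contains a point $w$ as above. Then the $(L+b)$-fold successor of $C$ contains the corresponding triangle. Since $L+b\le\tau$, different clusters counted by $N_{t+\tau}$ give disjoint triangles in one layer. So there are $O(s^2/b^2)=O(s^{0.9})$ of them.
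\end{itemize}
Thus $N_{t+\tau}\le N_t/2+O(s^{0.9})$. Between times $-s$ and $0$ we can iterate this a number of times of order $s^{1/3}$. We get $N_0=O(s^{0.9})$, contrary to \eqref{e:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Let $S=\{(x,y):x\le a\text{ or }y\le b\}$. A cell of $S$ has its northern or its eastern neighbor in $S$. A cell outside $S$ has both outside. So adding the points over $S$ to $X^-$ gives a trajectory, and $\mu_{a,b}$ is stationary.

Conversely, any stationary measure is the law of the layers of a trajectory $X$ that is stationary in time. Let $S(t)$ be the set of cells $v$ for which $X_t\cap Q_v$ has an infinite cluster. Lemma~\ref{l:geo}(a) gives $S(t)\subset S(t+1)$. By stationarity, $S(t)$ is almost surely a set $S$ that does not depend on $t$. It is independent of $U$, because $U$ is ergodic under time shifts. With each cell, $S$ contains all cells to its south and west. By Lemma~\ref{l:stream}, $X=X^-$ over the cells outside $S$.

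Let $v\in S$, and fix a point $u$ of an infinite cluster of $X_0\cap Q_v$. Let $z$ be the point over $v$ at a large time $n$. The third coordinate is unbounded on the cluster. So the cluster has a connected subset $C$ containing $u$ whose apex has third coordinate $z_3$. Then $a(C)\le z$, and $d=t(z)-t(a(C))$ is bounded independently of $n$. By Lemma~\ref{l:grow}, $\Prob(v\in S,\ z\notin X)\to0$ as $n\to\infty$. This probability does not depend on $n$, so it is zero. Thus $X$ contains all points over $S$.

Suppose that, with positive probability, $v\in S$ but its northern and eastern neighbors are outside $S$. Over these two cells $X=X^-$, and $\mu^-$ has density less than $1/2$. So with positive probability both are 0 at time 0, and the point over $v$ at time 1 is not an up-point. Then $v$ is 0 at time 1, a contradiction.

Hence every cell of $S$ starts an infinite path in $S$ with steps north and east. It follows that $S$ contains the whole row or the whole column through that cell. So $S=\{x\le a\text{ or }y\le b\}$ for some random $a,b$ independent of $U$, and the layers of $X$ have law $\Ex\mu_{a,b}$.
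\end{proof}

\section{Conclusion}

The main case left open is that of comparable probabilities $p$ and $q$, above all $p=q$. Our proof needs the noise to widen a thin connection before it cuts it; this is the content of \eqref{e:eta}. With unbiased noise a strip has no tendency to widen, and another reason is needed for clusters not to keep splitting and merging forever.

For $q>0$ we have not decided whether there are stationary measures that are not translation-invariant. Such a measure would presumably contain an interface that neither moves nor roughens. The interfaces of Theorem~\ref{t:all} are of this kind, but the argument for their stationarity uses $q=0$.

Finally, Corollary~\ref{c:mix} gives no rate of convergence. It also does not say which mixture is reached from a given initial measure, such as a Bernoulli measure.

\medskip
\noindent\emph{Key words:} probabilistic cellular automata, Toom's rule, stationary measures, consensus.

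\begin{thebibliography}{99}

\bibitem{A} M. Aizenman, Translation invariance and instability of phase coexistence in the two dimensional Ising system, \emph{Comm. Math. Phys.} 73 (1980), 83--94.

\bibitem{BG} M. Bramson and L. Gray, A useful renormalization argument, in \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 113--152.

\bibitem{MP} A. de Maere and L. Ponselet, Exponential decay of correlations for strongly coupled Toom probabilistic cellular automata, \emph{J. Stat. Phys.} 147 (2012); arXiv:1110.1540.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, \emph{J. Comput. System Sci.} 78 (2012); arXiv:0910.2415.

\bibitem{G86} P. G\'acs, Reliable computation with cellular automata, \emph{J. Comput. System Sci.} 32 (1986), 15--78.

\bibitem{G90} P. G\'acs, A Toom rule that increases the thickness of sets, \emph{J. Stat. Phys.} 59 (1990); arXiv:math-ph/0102009.

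\bibitem{G23} P. G\'acs, Probabilistic cellular automata with Andrei Toom, arXiv:2306.13226.

\bibitem{H} Y. Higuchi, On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model, in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981, 517--534.

\bibitem{L} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{R} J. van Rijswijck, \emph{Search and evaluation in Hex}, technical report, University of Alberta, 2002.

\bibitem{SST} J. M. Swart, R. Szab\'o and C. Toninelli, Peierls bounds from Toom contours, arXiv:2202.10999.

\bibitem{T} A. L. Toom, Stable and attractive trajectories in multicomponent systems, in \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
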